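\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\H{\mathcal{H}}
\def\V{\mathcal{V}}
\def\A{\mathscr{A}}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\td{{\rm d}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Wave equation with degenerate damping]{Regularity and loss of regularity of the global attractor for wave equation with degenerate damping and super-cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a wave equation with monotone damping $g(u_t)$ and a nonlinearity $f(u)$ of up to quintic growth in a bounded three-dimensional domain. Its global attractor is known to be bounded in $(H^2\cap H^1_0)\times H^1_0$ when $g'$ is bounded away from zero and obeys a growth condition. For smooth $f$, we prove the same bound for every damping that vanishes at the origin to order less than four, with no further condition on $g'$ and none on the equilibria. The main tool is a quantitative Sard lemma that produces Lipschitz vector fields. We also show that some restriction on the degeneracy is necessary: for every damping that is flat at the origin, there is a smooth nonlinearity whose global attractor in a spherical shell is not bounded in $H^{1+s}\times H^s$ for any $s>1/2$.
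\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the global attractor of the problem
\begin{equation}\label{eq1}
\begin{cases}
u_{tt}+g(u_t)-\Delta u+f(u)=\phi, & (t,x)\in\R_+\times\Omega,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\Omega,\\
u(t,x)=0, & (t,x)\in\R_+\times\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^3$ is a smooth bounded domain and $\phi\in L^2(\Omega)$. Our standing assumptions are those of Liu, Meng, Han and Zhang \cite{LMHZ}.
\begin{itemize}
\item[({\bf G})] $g\in C^1(\R)$ is strictly increasing, $g(0)=0$, and
\begin{equation}\label{G1}
c_1(|s|^m-c_2)\le|g(s)|\le c_3(|s|^m+1),\qquad 1<m\le5.\tag{G1}
\end{equation}
\item[({\bf F})] $f\in C^2(\R)$, $f(0)=f'(0)=0$, and
\begin{gather}
|f''(s)|\le c(1+|s|^{p-2}),\qquad 2\le p\le\min\{5,3m\},\tag{F1}\label{F1}\\
\liminf_{|s|\to\infty}f(s)/s>-\lambda,\tag{F2}\label{F2}\\
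f'(s)\ge-\omega s^4-K_\omega\quad\text{for every }\omega>0.\tag{F3}\label{F3}
\end{gather}
Here $0<\lambda<\lambda_1$, and $\lambda_1\le\lambda_2\le\cdots$ are the Dirichlet eigenvalues of $-\Delta$.
\end{itemize}

The existence theory for \eqref{eq1} goes back to Lions and Strauss \cite{LS}. Global attractors in $\H=H^1_0(\Omega)\times L^2(\Omega)$ were obtained, for various ranges of $m$ and $p$, by Feireisl \cite{Fe}, Chueshov and Lasiecka \cite{CL04,CL08}, Nakao \cite{Na} and Khanmamedov \cite{Kh06}. Building on a space-time estimate of Todorova and Yordanov \cite{TY}, the authors of \cite{LMHZ} proved that ({\bf G}) and ({\bf F}) suffice for well-posedness and for the existence of a global attractor $\A$.

Less is known about the boundedness of $\A$ in $\V=(H^2(\Omega)\cap H^1_0(\Omega))\times H^1_0(\Omega)$. Results for subcubic and cubic $f$ are due to Chueshov and Lasiecka \cite{CL04} and Khanmamedov \cite{Kh10}. For all exponents allowed above, boundedness is \cite[Theorem 5.5]{LMHZ}, which needs the additional hypothesis
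\begin{equation}\label{G2}
0<\gamma\le g'(s)\le c(1+g(s)s)^{2/3}.\tag{G2}
\end{equation}
Liu, Meng and Zhang later treated further exponents on the torus \cite{LMZ25}, and proved that $\A$ is a global attractor in $\V$ when $g'(s)$ is comparable to $1+|s|^{m-1}$ \cite{LMZ26}. Both papers keep \eqref{G2}. This condition excludes the model damping $g(s)=|s|^{m-1}s$ for every $m>1$. For a degenerate damping of a different, nonlocal type, regularity was proved in \cite{TYXZ}.

Our aim is to find out how far \eqref{G2} can be removed. We measure the degeneracy of $g$ by the condition
\begin{equation}\label{Gr}
|g(s)|\ge c|s|^r\quad\text{for }|s|\le1,\tag{G$_r$}
\end{equation}
where $c>0$ and $1\le r<\infty$. It involves no derivative of $g$, and \eqref{G2} implies it with $r=1$. We prove the following.
\begin{itemize}
\item \emph{If $r<4$ and $f\in C^\infty$, then $\A$ is bounded in $\V$} (Theorem \ref{regularity}). Nothing is assumed about the equilibria. This covers $g(s)=|s|^{m-1}s$ for $1<m<4$, and in particular cubic damping with a quintic nonlinearity. For $r\le2$ it is enough that $f\in C^2$.
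\item \emph{Under {\rm({\bf G})} and {\rm({\bf F})} alone the conclusion is false} (Theorem \ref{counter}). In a spherical shell, it fails with some $f\in C^\infty$ for every $g$ that is flat at the origin. It fails with some $f\in C^2$ for every $g$ that vanishes to a sufficiently high finite order.
\end{itemize}

The starting point is the formal identity for $v=u_t$,
\[
\frac{\td}{\td t}\int_\Omega\big(v_t^2+|\nabla v|^2+f'(u)v^2\big)\td x+2\int_\Omega g'(v)v_t^2\,\td x=\int_\Omega f''(u)v^3\,\td x .
\]
Without \eqref{G2} there is no exponential decay to absorb the right side, so we integrate it over all times. This requires control of $|v|^3$ where $v$ is small, while the dissipation controls only $|v|^{r+1}$. To bridge the difference, we bound the time that the energy can spend in a short interval of values. For this we construct Lipschitz multipliers transversal to most level sets of the potential energy. The construction combines Yomdin's approach to Sard's theorem \cite{Yo} with a selection theorem of Fefferman and Shvartsman \cite{FS}. The counterexample is suggested by the corners that appear when a string hits an obstacle (see \cite{Sc}): by resonance, an arbitrarily weak obstacle has a similar effect over a long time.

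A gap remains between the two results. Solutions of $x''+x+|x'|^{r-1}x'=0$ decay like $t^{-1/(r-1)}$, so $|v|^3$ cannot be expected to be integrable when $r\ge4$. For the model damping with $4\le m\le5$ we prove only that $\A\subset\V$ when the equilibria are hyperbolic. We do not know whether $\A$ is bounded in $\V$ in that range.

Section 2 recalls known facts and proves the Sard-type lemma. Section 3 contains two a priori estimates on the whole time axis. The regularity theorem is proved in Section 4, and the counterexample is constructed in Section 5.

\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\la\cdot,\cdot\ra$ for the $L^2$ pairing. Set
\[
F(s)=\int_0^sf,\qquad J(u)=\frac12\|\nabla u\|^2+\int_\Omega(F(u)-\phi u)\,\td x .
\]
Then $J\in C^2(H^1_0(\Omega))$, and its critical points are the equilibria. An equilibrium $\bar u$ is \emph{hyperbolic} if $0$ is not a Dirichlet eigenvalue of $-\Delta+f'(\bar u)$. We may assume $p=\min\{5,3m\}$. With $k=\min\{5/m,3m-2\}\in[1,3]$ we then have
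\begin{equation}\label{pk}
p=(k+5)m/(m+1).
\end{equation}
We use the following results of \cite[Remark 3.2 and Theorems 3.3, 3.6, 4.4]{LMHZ}.

\begin{thm}[Well-posedness and global attractor]\label{known}
Assume {\rm({\bf G})} and {\rm({\bf F})}. For $(u_0,u_1)\in\H$, problem \eqref{eq1} has a unique solution with $(u,u_t)\in C([0,T];\H)$ and $u_t\in L^{m+1}((0,T)\times\Omega)$ for all $T>0$. It satisfies $f(u)\in L^{(m+1)/m}((0,T)\times\Omega)$. The solution semigroup $S(t)$ is continuous on $\H$ and has a compact global attractor $\A$.
\end{thm}

Every point of $\A$ lies on a solution $(u,v):\R\to\A$, where $v=u_t$. We call such a solution a \emph{complete trajectory}. In Sections 2--4, constants do not depend on the complete trajectory unless we say so.

The energy identity for the linear wave equation holds when the velocity is in $L^{m+1}$ and the right side is in $L^{(m+1)/m}$ (see \cite{LS}). It therefore applies to solutions of \eqref{eq1} and to their differences. Thus $E(t)=\frac12\|v\|^2+J(u)$ satisfies
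\begin{equation}\label{energy}
E'(t)=-D(t),\qquad D(t):=\int_\Omega g(v)v\,\td x,\qquad\int_\R D\,\td t\le C .
\end{equation}
Hence $E$ is a strict Lyapunov functional, and complete trajectories approach the set of stationary points as $t\to\pm\infty$. In particular, for fixed $h>0$,
\begin{equation}\label{back}
\|v(t)\|+\|(u,v)(t)-(u,v)(t-h)\|_\H\to0\quad\text{as }t\to-\infty .
\end{equation}
Since $H^1_0\subset L^{m+1}$, any $\Psi\in L^\infty(\R;H^1_0)$ with $\Psi_t\in L^\infty(\R;L^2)$ is an admissible multiplier:
\begin{equation}\label{test}
\frac{\td}{\td t}\la v,\Psi\ra=\la v,\Psi_t\ra-\la g(v),\Psi\ra-J'(u)\Psi .
\end{equation}

By ({\bf G}), $|g(s)|\le C|s|$ for $|s|\le1$, and $|g(s)|$ is comparable to $|s|^m$ for $|s|\ge1$. Put $V=|v|\one_{\{|v|>1\}}$. Under \eqref{Gr} we obtain
\begin{equation}\label{elem}
\int_\Omega\big(\min\{|v|,1\}^{r+1}+V^{m+1}\big)\td x\le CD,\qquad\|g(v)\|_1\le C(D^{1/2}+D).
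\end{equation}
Note that \eqref{Gr} remains true when $r$ is increased. By \eqref{F2}, we can fix $C_0\ge0$ such that $f(s)\sgn s\ge-\lambda|s|-C_0$.

We turn to the finite-dimensional tools. The first is \cite[Theorem 1.1]{FS}.

\begin{lemma}[Finiteness principle]\label{FS}
To each point $x$ of a metric space assign a nonempty compact convex set $K(x)\subset\R^n$. Suppose that the restriction of $K$ to every set of at most $2^n$ points has a $1$-Lipschitz selection. Then $K$ has a selection whose Lipschitz constant is bounded in terms of $n$ only.
\end{lemma}

\begin{lemma}[Transversal fields for polynomials]\label{poly}
Let $P$ be a polynomial of degree at most $\ell$ on the closed unit ball $B\subset\R^n$, and let $\eta>0$. There is a set $\Sigma\subset\R$, covered by $C$ intervals of length $\eta$, such that for each $s\notin\Sigma$ some $X:B\to\R^n$ satisfies
\[
|X|\le1,\qquad\Lip X\le C,\qquad X\cdot\nabla P\ge\eta-|P-s| .
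\]
The constant $C$ depends only on $n$ and $\ell$.
\end{lemma}

\begin{proof}
Let $N=2^n$. Call $(x_1,\dots,x_N)\in B^N$ an \emph{obstruction at level $s$} if there are no vectors $X_1,\dots,X_N$ with
\begin{equation}\label{finite}
|X_i|\le1,\qquad|X_i-X_j|\le|x_i-x_j|,\qquad X_i\cdot\nabla P(x_i)\ge\eta-|P(x_i)-s| .
\end{equation}
Let $\Sigma$ be the set of levels that have an obstruction. For $s\notin\Sigma$, Lemma \ref{FS} gives the required field. It remains to estimate $\Sigma$. Below, ``bounded'' means bounded in terms of $n$ and $\ell$.

(i) \emph{Differentiating the obstructions.} By the Tarski--Seidenberg theorem, being an obstruction is a semialgebraic condition on $(x_i)$, $s$, $\eta$ and the coefficients of $P$. By definable choice \cite[Chapter 6]{vdD}, we can select an obstruction $(x_i(s))$ for each $s\in\Sigma$, semialgebraically in all these parameters. Let $y$ run through the coordinates of $x_i(s)$, the coordinates of $x_i(s)-x_j(s)$, and the functions $P(x_i(s))-s$.

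By cell decomposition, $\Sigma$ is a union of a bounded number of points and open intervals, on each of which every $y$ is $C^1$ and both $y$ and $\eta|y'|-|y|$ have constant sign (possibly zero). Moreover each $y$ satisfies a nontrivial polynomial equation of bounded degree,
\begin{equation}\label{alg}
\sum_ia_i(s)\,y(s)^i=0 .
\end{equation}
Suppose that on one of these intervals $\eta|y'|\le|y|$ for every $y$. Then $X_i=\eta x_i'(s)$ satisfies \eqref{finite}, because
\[
X_i\cdot\nabla P(x_i)=\eta+\eta\frac{\td}{\td s}\big(P(x_i(s))-s\big).
\]
This is impossible. So on each interval some $y$ has no zero and satisfies $|(\log|y|)'|>1/\eta$.

(ii) \emph{Length of the intervals.} Let such an interval contain a segment of length $L$. The nonzero polynomials $a_i$ in \eqref{alg} have a bounded number of complex roots. Hence there is a subsegment $I$ with $|I|\ge L/C$ whose distance from all these roots is at least $|I|$. On $I$, each nonzero $|a_i|$ is within a bounded factor of a constant $\alpha_i>0$.

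At every point of $I$, the two largest terms in \eqref{alg} are comparable. Thus $\log|y|$ lies within a bounded distance of one of the numbers $(i-j)^{-1}\log(\alpha_j/\alpha_i)$, $i\ne j$. So the image of $I$ under $\log|y|$ has bounded measure. But this image is an interval of length at least $|I|/\eta$. Therefore $L\le C\eta$.
\end{proof}

\begin{lemma}[Sard-type lemma]\label{sard}
Let $W\in C^\infty(\R^n)$, let $B$ be a closed ball, and let $\sigma>0$. There is $C\ge1$ with the following property. For $0<\eta\le1$, all but at most $C\eta^{-\sigma}$ of the intervals $I=[j\eta,(j+1)\eta]$, $j\in\mathbb Z$, admit a field $X:B\to\R^n$ with
\begin{equation}\label{good}
\sup|X|+\Lip X\le C\eta^{-\sigma},\qquad X\cdot\nabla W\ge\eta-\dist(W,I).
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge n/\sigma$ and put $\delta=c\eta^{1/\ell}$. Cover $B$ by $C\delta^{-n}$ balls $B_\alpha$ of radius $\delta$ with bounded overlap. Take a subordinate partition of unity $\chi_\alpha$ on $B$ with $\Lip\chi_\alpha\le C/\delta$. If $c$ is small, the Taylor polynomial $P_\alpha$ of $W$ of degree $\ell$ at the center of $B_\alpha$ satisfies $|W-P_\alpha|+|\nabla W-\nabla P_\alpha|\le\eta$ on $B_\alpha$.

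Apply Lemma \ref{poly} to $P_\alpha$ on the concentric unit ball, with $3\eta$ in place of $\eta$. Apart from at most $C\delta^{-n}\le C\eta^{-\sigma}$ values of $j$, the level $s=j\eta$ is exceptional for no $\alpha$. The corresponding fields satisfy
\[
X_\alpha\cdot\nabla W\ge2\eta-|W-s|\ge\eta-\dist(W,I)\quad\text{on }B_\alpha .
\]
Hence $X=\sum_\alpha\chi_\alpha X_\alpha$ satisfies \eqref{good}.
\end{proof}

\section{A priori estimates of complete trajectories}
Throughout this section we assume ({\bf G}), ({\bf F}) and \eqref{Gr}, and we take $r\ge3$ without loss of generality. We first estimate the large values of $u$, and then improve the time integrability of $D$.

\subsection{The space-time estimate}
The estimate of \cite[Lemma 3.1]{LMHZ}, whose multiplier comes from \cite{TY}, grows with the length of the time interval. We remove this growth by applying a similar multiplier to the excess of $u$ over a stationary supersolution.

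\begin{lemma}[Large values of $u$]\label{excess}
There is $M\ge1$ such that, for every complete trajectory, the functions
\[
U=|u|\one_{\{|u|>M\}},\qquad b(t)=\|U(t)\|_{3k+3}^{k+1}
\]
satisfy $\int_\R b\,\td t\le C$.
\end{lemma}

\begin{proof}
For $M_0\ge1$, let $\Theta=M_0+(-\Delta-\lambda)^{-1}(|\phi|+C_0+\lambda M_0)$, with the Dirichlet resolvent. Then $\Theta\in H^2\subset L^\infty$, $\Theta\ge M_0$, and $-\Delta\Theta=\lambda\Theta+|\phi|+C_0$. Put $z=(u-\Theta)_+$. Where $z>0$ we have $\phi-f(u)+\Delta\Theta\le\lambda z$.

For $N\ge1$ and $s\ge0$, let $\beta(s)=\min\{s^r,s^k,Ns\}$. This function is Lipschitz, and $\beta\le s\beta'\le r\beta$. Consequently $|(\sqrt{s\beta})'|^2\le r\beta'$, and Sobolev's inequality gives $\int_\Omega\beta'(z)|\nabla z|^2\td x\ge c\|z\beta(z)\|_3$. Taking $\Psi=\beta(z)$ in \eqref{test}, we get
\begin{equation}\label{ex1}
\frac{\td}{\td t}\la v,\beta(z)\ra+c\|z\beta(z)\|_3\le\int_{\{z>0\}}\Big(r\frac{\beta(z)}zv^2+|g(v)|\beta(z)+\lambda z\beta(z)\Big)\td x .
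\end{equation}
We claim that, for every $\theta>0$,
\begin{equation}\label{ex2}
\frac{\beta(z)}zv^2+|g(v)|\beta(z)\le C_\theta\,g(v)v+Cz\beta(z)+\theta z^5\beta(z),
\end{equation}
with constants independent of $M_0$ and $N$. There are three cases.
\begin{itemize}
\item If $|v|\le\min\{z,1\}$, the left side is at most $Cz\beta(z)$.
\item If $z\le1$ and $z<|v|$, then $\beta(z)=z^r$. The left side is at most $\min\{|v|,1\}^{r-1}v^2+g(v)v\le Cg(v)v$.
\item If $z>1$ and $|v|>1$, Young's inequality bounds the left side by
\[
C_\theta|v|^{m+1}+\tfrac\theta2(\beta/z)^{\frac{m+1}{m-1}}+\tfrac\theta2\beta^{m+1}.
\]
Here $(\beta/z)^{2/(m-1)}\le z^6$ because $k\le3m-2$, and $\beta^m\le z^5$ because $k\le5/m$.
\end{itemize}
This proves \eqref{ex2}. By H\"older's inequality, the right side of \eqref{ex1} is at most
\[
C_\theta D+C\big(|\{u>M_0\}|^{2/3}+\theta\|u\|_6^4\big)\|z\beta(z)\|_3 .
\]
The last term is absorbed if $M_0$ is large and $\theta$ is small. Also $|\la v,\beta(z)\ra|\le\|v\|\,\|u\|_{2k}^k\le C$, since $k\le3$. We integrate over $\R$, use \eqref{energy}, and let $N\to\infty$. This gives
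\[
\int_\R\|z^{k+1}\one_{\{z\ge1\}}\|_3\,\td t\le C .
\]
With $M=2\|\Theta\|_\infty+2$ we have $z\ge u/2\ge1$ on $\{u>M\}$. The same argument applies to $-u$.
\end{proof}

Since $U\ge1$ on its support and $\|u\|_6\le C$, we have
\begin{equation}\label{Ub}
\|U\|_6^2\le b,\qquad\|U\|_6^6\le Cb .
\end{equation}

\subsection{Improved integrability of the dissipation}

\begin{lemma}[Fractional powers of the dissipation]\label{decay}
If $f\in C^\infty$ and $\frac{r-1}{r+1}<q<1$, then every complete trajectory satisfies $\int_\R D^q\,\td t\le C$.
\end{lemma}

\begin{proof}
(i) \emph{Reduction to finite dimensions.} We use a global Lyapunov--Schmidt reduction, as in \cite{AZ}. Choose $\tilde f\in C_c^\infty(\R)$ equal to $f$ on $[-M,M]$, and let $\tilde J$ be the corresponding functional. By \eqref{Ub},
\begin{equation}\label{trunc}
|J(u)-\tilde J(u)|+\int_\Omega|f(u)-\tilde f(u)|(1+U)\,\td x\le Cb .
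\end{equation}
Fix $n\ge1$ with $\lambda_{n+1}\ge2\sup|\tilde f'|$. Let $P_n$ be the orthogonal projection onto the span of the first $n$ eigenfunctions, which we identify with $\R^n$, and let $Q_n=I-P_n$. For $y\in Q_nH^1_0$,
\begin{equation}\label{convex}
\tfrac12\|\nabla y\|^2\le\tilde J''(\cdot)(y,y)\le\tfrac32\|\nabla y\|^2 .
\end{equation}
So for each $\xi\in\R^n$, $\tilde J$ has a unique minimizer $H(\xi)=\xi+y$ on $\xi+Q_nH^1_0$. It is determined by $-\Delta y+Q_n\tilde f(\xi+y)=Q_n\phi$. The left side is a smooth map from $\R^n\times Q_n(H^2\cap H^1_0)$ to $Q_nL^2$, with invertible derivative in $y$. Hence $H$ is smooth with values in $H^2\subset L^\infty$, and $W=\tilde J\circ H\in C^\infty(\R^n)$. For $y\in Q_nH^1_0$ and $X\in\R^n$,
\begin{equation}\label{orth}
\tilde J'(H(\xi))y=0,\qquad\tilde J''(H(\xi))(y,H'(\xi)X)=0,
\end{equation}
the second identity being the derivative of the first.

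Along a complete trajectory, $\xi=P_nu$ stays in a fixed ball $B$. Put $z=u-H(\xi)\in Q_nH^1_0$. Taylor's formula, \eqref{convex} and \eqref{orth} give
\begin{equation}\label{taylor}
\begin{gathered}
|\tilde J(u)-W(\xi)|\le\|\nabla z\|^2,\qquad\tilde J'(u)z\ge\tfrac12\|\nabla z\|^2,\\
|\tilde J'(u)H'(\xi)X-X\cdot\nabla W(\xi)|\le C|X|\,\|z\|^2 .
\end{gathered}
\end{equation}

(ii) \emph{Time spent in a good interval.} Fix $\sigma\in(0,1)$ and apply Lemma \ref{sard} to $W$ and $B$. Call an interval $I$ of length $\eta$ \emph{good} if it admits a field $X$ as in \eqref{good}, and write $\Lambda=C\eta^{-\sigma}$ for the bound there. For such an interval, set
\[
\Psi=H'(\xi)X(\xi)+A\Lambda z,
\]
where $A$ is a large constant. Then $|\Psi|\le C\Lambda(1+U)$ and $\|\Psi_t\|\le C\Lambda\|v\|$. Whenever $E(t)\in I$, \eqref{trunc} and \eqref{taylor} give
\[
\dist(W(\xi),I)\le|E-W(\xi)|\le\|v\|^2+Cb+\|\nabla z\|^2 .
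\]
If $A$ is large enough, the term $A\Lambda\tilde J'(u)z$ dominates all errors that are quadratic in $z$. Therefore
\[
J'(u)\Psi\ge\eta-C\Lambda(\|v\|^2+b).
\]
By \eqref{elem} and \eqref{Ub}, $\int_\Omega|g(v)|U\td x\le C\int_\Omega(V^{m+1}+U^6)\td x\le C(D+b)$. Since $r\ge3$, \eqref{elem} also gives $\|v\|^2+\|g(v)\|_1\le C(D^{2/(r+1)}+D)$. So \eqref{test} yields
\[
\eta\le-\frac{\td}{\td t}\la v,\Psi\ra+C\Lambda\big(D^{\frac2{r+1}}+D+b\big)\qquad\text{while }E(t)\in I .
\]
The set $\{t:E(t)\in I\}$ is an interval, and the integral of $D$ over it is at most $\eta$. Integrate over a subinterval of length $T$. By Lemma \ref{excess} and H\"older's inequality,
\[
\eta T\le C\Lambda\big(1+\eta^{\frac2{r+1}}T^{\frac{r-1}{r+1}}\big).
\]
As $r\ge3$, this implies $T\le C\Lambda^{(r+1)/2}\eta^{-(r-1)/2}$. Using H\"older's inequality once more,
\begin{equation}\label{oneint}
\int_{\{E\in I\}}D^q\,\td t\le C\eta^{\mu-\sigma(r+1)/2},\qquad\mu:=q-(1-q)\frac{r-1}2>0 .
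\end{equation}

(iii) \emph{Summation.} Consider the dyadic intervals of length $2^{-j}$, $j\ge0$, that meet the bounded range of the energy on $\A$. Among the good ones, keep those that are maximal under inclusion. For $j\ge1$ the parent of such an interval is not good, so at most $C2^{j\sigma}$ of them have length $2^{-j}$.

The remaining energy values form a set of measure at most $C2^{-j(1-\sigma)}$ for every $j$, hence a null set. Since $E$ is absolutely continuous, $D=-E'=0$ almost everywhere on its preimage. Thus \eqref{oneint} gives
\[
\int_\R D^q\,\td t\le C\sum_{j\ge0}2^{-j(\mu-\sigma(r+3)/2)},
\]
which is finite if $\sigma$ is small.
\end{proof}

\section{Regularity of the global attractor}
In the next two lemmas we assume ({\bf G}), ({\bf F}) and \eqref{Gr} with any finite $r$. We consider a complete trajectory and a time $\tau$ such that
\begin{equation}\label{K}
\iint_Q\min\{|v|,1\}^3\,\td x\td t\le K<\infty,\qquad Q=(-\infty,\tau)\times\Omega .
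\end{equation}
Constants may depend on $K$. We first bound the time derivative of the trajectory by using difference quotients from $t=-\infty$, as in \cite{CL08} and \cite[Lemma 5.2]{LMHZ}. We then recover the $H^2$ bound.

\begin{lemma}[Regularity in time]\label{time}
Under \eqref{K}, $v(t)\in H^1_0(\Omega)$ for $t\le\tau$, and
\[
\operatorname*{ess\,sup}_{t<\tau}\big(\|v_t\|+\|\nabla v\|\big)+\iint_Qg'(v)v_t^2\,\td x\td t\le C .
\]
\end{lemma}

\begin{proof}
For $0<h\le1$, write $\varphi^h(t)=\varphi(t-h)$ and $\bar\varphi(t)=h^{-1}\int_{t-h}^t\varphi$. Put
\begin{gather*}
w=\frac{u-u^h}h=\bar v,\qquad e=\|w_t\|^2+\|\nabla w\|^2,\\
a=\int_0^1f'(\theta u+(1-\theta)u^h)\,\td\theta,\qquad\mathcal D_h=\frac1{h^2}\int_\Omega(g(v)-g(v^h))(v-v^h)\,\td x .
\end{gather*}

(i) \emph{The basic inequality.} The energy identity for $w$ reads
\begin{equation}\label{diffen}
\frac{\td}{\td t}\Big(e+\int_\Omega aw^2\td x\Big)+2\mathcal D_h=\int_\Omega a_tw^2\,\td x ;
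\end{equation}
the estimates below show that the right side is locally integrable. We have $|\int_\Omega aw^2|\le Ce$. By \eqref{F3} and $\|w\|\le C$, also $\int_\Omega aw^2\ge-\frac12e-C$. Let $\Omega_h(t)=\{x:|u|\le M,\ |u^h|\le M\}$. Then
\[
|a_t|\le C(|v|+|v^h|)\big(\one_{\Omega_h}+U^{p-2}+(U^h)^{p-2}\big).
\]
By \eqref{pk}, $p-2=\frac{(k+1)m}{m+1}+\frac{2(m-1)}{m+1}$. Since $\frac23=\frac1{m+1}+\frac m{3(m+1)}+\frac{m-1}{3(m+1)}$, H\"older's inequality gives
\[
\|VU^{p-2}\|_{3/2}\le\|V\|_{m+1}\,b^{\frac m{m+1}}\,\|U\|_6^{\frac{2(m-1)}{m+1}}\le C(D+b).
\]
Moreover $\|U^{p-2}\|_{3/2}\le\|U\|_6^4\le Cb$. The same bounds hold with shifted factors. So, with $I_h=b+b^h+D+D^h$,
\[
\int_\Omega|a_t|w^2\td x\le CI_he+C\int_{\Omega_h}(|v|+|v^h|)w^2\td x,\qquad\int_\R I_h\,\td t\le C .
\]

Let $|v|=v_1+v_2$ be any splitting into nonnegative parts. From $|w|\le\bar v_1+\bar v_2$ we get $|w|^3\le8\bar v_1^3+2\bar v_2w^2$. Also $(v_1+v_1^h)w^2\le v_1^3+(v_1^h)^3+2|w|^3$. For fixed $h$, the function $e$ is bounded, and it tends to $0$ at $-\infty$ by \eqref{back}. Integrating \eqref{diffen}, we find for $t\le\tau$ that
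\begin{equation}\label{basic}
\begin{aligned}
e(t)+\int_{-\infty}^t\mathcal D_h\le{}&C+C\iint_Qv_1^3+C\int_{-\infty}^tI_he\\
&+C\int_{-\infty}^t\int_{\Omega_h}(v_2+v_2^h+\bar v_2)w^2 .
\end{aligned}
\end{equation}

(ii) \emph{A preliminary bound.} Take $v_2=|v|\one_{\{|v|>1/h\}}$. Since $\iint_QV^2\le C$, we have $\iint_Qv_1^3\le K+C/h$ and $\iint_Qv_2\le Ch$. On $\Omega_h$ we have $|w|\le2M/h$. Gronwall's lemma applied to \eqref{basic} gives $\int_{-\infty}^\tau\mathcal D_h\le C/h$, that is,
\begin{equation}\label{first}
\iint_Q(g(v)-g(v^h))(v-v^h)\le Ch,\qquad0<h\le1 .
\end{equation}
The function $\mathcal B(y,y')=\int_{y'}^y(g(y)-g(s))\,\td s$ is convex in $y'$, and $0\le\mathcal B(y,y')\le(g(y)-g(y'))(y-y')$. Since $w$ is the average of $v^{h'}$ over $0<h'<h$, Jensen's inequality and \eqref{first} give $\iint_Q\mathcal B(v,w)\le Ch$.

By \eqref{G1}, there are $\kappa\in(0,\frac12)$ and $L_0\ge2$ such that $|g(s)|\le\frac12|g(y)|$ whenever $|y|\ge L_0$ and $|s|\le2\kappa|y|$. Hence $\mathcal B(y,y')\ge c|y|^{m+1}$ if $|y|\ge L_0$ and $|y'|\le\kappa|y|$. We conclude that
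\begin{equation}\label{gain}
\iint_{Q\cap\{|v|\ge L_0,\ |u-u^h|\le\kappa h|v|\}}|v|^{m+1}\le Ch,\qquad0<h\le1 .
\end{equation}

(iii) \emph{The uniform bound.} Let $\nu=\frac12\min\{m-1,1\}$. For $L\in\{2^jL_0:j\ge0\}$, put $h_L=2ML^{\nu-1}/\kappa$. After enlarging $L_0$ we have $h_L\le1$. Define
\[
Z=\bigcup_L\big\{(t,x):\max\{|u|,|u^{h_L}|\}>ML^\nu\big\},\qquad v_2=|v|\one_{Z\cap\{|v|\ge L_0\}} .
\]
Outside $Z$ we have $|u-u^{h_L}|\le\kappa h_LL$. So we may apply \eqref{gain} with $h=h_L$ on $\{L\le|v|<2L\}\setminus Z$. For $v_1=|v|-v_2$ this gives
\[
\iint_Qv_1^3\le L_0^3K+C\sum_LL^{2-m}h_L\le C+C\sum_LL^{1-m+\nu}\le C .
\]
By Chebyshev's inequality and \eqref{Ub}, the time sections of $Z$ satisfy $|Z(t)|^{1/3}\le\sum_LL^{-2\nu}(b+b^{h_L})$. Therefore
\[
\int_\R\|v_2\|_{3/2}\,\td t\le\int_\R\|V\|\,|Z(t)|^{1/6}\td t\le\int_\R\big(\|V\|^2+|Z(t)|^{1/3}\big)\td t\le C .
\]
We insert this splitting in \eqref{basic} and bound the last spatial integral by $C\|v_2+v_2^h+\bar v_2\|_{3/2}\,e$. Gronwall's lemma now gives
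\[
\sup_{t\le\tau}e(t)+\int_{-\infty}^\tau\mathcal D_h\,\td t\le C,
\]
uniformly in $h$. The assertion follows on letting $h\to0$ and using Fatou's lemma.
\end{proof}

For $m>3$, Lemma \ref{time} does not yet place $g(v)$ in $L^2(\Omega)$. We obtain this by testing the differentiated equation with a truncation of $g(v)$. A multiplier of this kind is used in \cite{LMZ26} for solutions already known to lie in $\V$.

\begin{lemma}[Regularity in space]\label{space}
Under \eqref{K}, $(u(\tau),v(\tau))\in\V$ and $\|(u(\tau),v(\tau))\|_\V\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{time}, $\|v\|_6+\|g(v)\|_{6/5}\le C$ for $t\le\tau$. For $L\ge1$, let $\Phi$ be the convex function with $\Phi(0)=0$ and $\Phi'(s)=\max\{-L,\min\{s,L\}\}$. Set
\[
G=\Phi'(g(v)),\qquad Y=\int_\Omega\Phi(g(v))\,\td x=\tfrac12\|G\|^2+L\|g(v)-G\|_1 .
\]
The constants below do not depend on $L$.

(i) \emph{A differential inequality.} The function $\Phi'\circ g$ is bounded, Lipschitz and nondecreasing. Hence $G\in L^\infty(-\infty,\tau;H^1_0)$ and $G_t\in L^\infty(-\infty,\tau;L^2)$, with $\nabla v\cdot\nabla G\ge0$ and $v_tG_t\le g'(v)v_t^2$.

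Test the equation for the difference quotient $w$ with $\chi(t)G$, where $0\le\chi\in C_c^\infty(-\infty,\tau)$. We integrate the term $w_{tt}$ by parts in time. For the damping term we use convexity:
\[
G\,(g(v)-g(v^h))\ge\Phi(g(v))-\Phi(g(v^h)).
\]
As $h\to0$, locally in time, $(w_t,\nabla w)\to(v_t,\nabla v)$ in $L^2$ and $(f(u)-f(u^h))/h\to f'(u)v$ in $L^1$. Since $|f'(u)|\le C(1+U^4)$ and $0\le vG\le g(v)v$, we obtain in distributions
\begin{equation}\label{Yineq}
\frac{\td}{\td t}\big(Y+\la v_t,G\ra\big)\le\int_\Omega g'(v)v_t^2\,\td x+CD+C\int_\Omega U^4|v||G|\,\td x .
\end{equation}

(ii) \emph{The critical term.} Put $R=|\phi|+|v_t|+\lambda|u|+C_0$, so that $\|R\|\le C$. For almost every $t<\tau$, define the nonnegative functions
\[
y_1=(-\Delta)^{-1}(|G|+R),\qquad y_2=(-\Delta)^{-1}|g(v)-G| .
\]
They are bounded in $H^1_0$. Note that $|g(v)|=|G|+|g(v)-G|$. Testing $-\Delta u=\phi-v_t-g(v)-f(u)$ with $(\pm u-y_1-y_2)_+$ therefore shows that
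\begin{equation}\label{compare}
|u|\le y_1+y_2=(-\Delta)^{-1}(|g(v)|+R).
\end{equation}
In particular $U^4\le4U^2y_1^2+2U^3y_2$. By Agmon's inequality, $\|y_1\|_\infty^2\le C\|\nabla y_1\|\,\|\Delta y_1\|\le C(1+\|G\|)$. Hence
\[
\int_\Omega U^2y_1^2|v||G|\,\td x\le\|y_1\|_\infty^2\|U\|_6^2\|v\|_6\|G\|\le Cb(1+Y).
\]
The Green function is at most $(4\pi|x-x'|)^{-1}$, so Hardy's inequality gives
\begin{align*}
\int_\Omega U^3y_2|v||G|\,\td x&\le L\|g(v)-G\|_1\sup_{x'}\int_\Omega\frac{U^3|v|}{|x-x'|}\,\td x\\
&\le CY\|U\|_6^3\|\nabla v\|\le CbY .
\end{align*}

(iii) \emph{Conclusion.} We have $|\la v_t,G\ra|\le\frac12Y+C$. So for a suitable $C_1$, the function $\tilde Y=Y+\la v_t,G\ra+C_1$ is comparable to $1+Y$, and
\[
\tilde Y'\le\int_\Omega g'(v)v_t^2\,\td x+CD+Cb\tilde Y .
\]
As $t\to-\infty$, $v\to0$ in $L^5$ by \eqref{back} and interpolation. Thus $Y\le L\|g(v)\|_1\to0$. Gronwall's lemma, with \eqref{energy} and Lemmas \ref{excess} and \ref{time}, gives $Y\le C$ for almost every $t<\tau$.

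Letting $L\to\infty$ yields $\|g(v)\|\le C$. Then \eqref{compare} gives $\|u\|_\infty\le C$, and the equation gives $\|\Delta u\|\le C$. The bound in $\V$ extends to $t=\tau$ by continuity in $\H$ and weak lower semicontinuity.
\end{proof}

We can now prove the regularity theorem.

\begin{thm}[Regularity of the global attractor]\label{regularity}
Let $\phi\in L^2(\Omega)$, and assume {\rm({\bf G})}, {\rm({\bf F})} and \eqref{Gr}.
\begin{itemize}
\item[(a)] If $r<4$ and $f\in C^\infty(\R)$, then $\A$ is bounded in $\V$. If $r\le2$, the assumption $f\in C^\infty(\R)$ is not needed.
\item[(b)] If all equilibria are hyperbolic, then $\A\subset\V$ for every finite $r$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Lemma \ref{space}, it suffices to verify \eqref{K} with one constant $K$ for all complete trajectories and all $\tau$. For $r\le2$ this follows from \eqref{energy} and \eqref{elem}. Otherwise we may assume $3\le r<4$. By H\"older's inequality and \eqref{elem},
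\[
\int_\Omega\min\{|v|,1\}^3\td x\le CD^{3/(r+1)} .
\]
Since $3>r-1$, Lemma \ref{decay} applies with $q=3/(r+1)$.

(b) It suffices to show that $\|v\|^2$ is integrable near $-\infty$ on each complete trajectory; here constants may depend on the trajectory. Hyperbolic equilibria are isolated, and the $\alpha$-limit set is connected. So $y=u-\bar u\to0$ in $H^1_0$ as $t\to-\infty$, for some equilibrium $\bar u$. Let $\Pi$ be the spectral projection onto the negative eigenspaces of $-\Delta+f'(\bar u)$. Its range is a finite-dimensional subspace of $H^2\cap H^1_0$.

From $E(t)\le J(\bar u)$, Taylor's formula and hyperbolicity, we get $\|v\|^2+\|\nabla y\|^2\le C\|\Pi y\|^2$ near $-\infty$. For such $t$, \eqref{test} and \eqref{elem} give
\[
\frac{\td}{\td t}\la v,\Pi y\ra\ge c\|\Pi y\|^2-o(\|\nabla y\|^2)-C\|g(v)\|_1\|\Pi y\|\ge c'\|v\|^2-CD .
\]
Integration in time finishes the proof.
\end{proof}

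\section{Loss of regularity of the global attractor}
We now show that \eqref{G2} cannot simply be deleted from \cite[Theorem 5.5]{LMHZ}. The nonlinearity will consist of a sequence of thin and very weak barriers accumulating at $0$. A solution that decays to $0$ has to graze each of them for a long time, and we show that this is incompatible with a uniform H\"older bound on its gradient.

\begin{thm}[Loss of regularity]\label{counter}
Let $\Omega=\{x\in\R^3:1<|x|<2\}$ and $\phi=0$, and let $g$ satisfy {\rm({\bf G})}.
\begin{itemize}
\item[(a)] If $g(y)=O(|y|^n)$ as $y\to0$ for every $n$, then there is $f\in C_c^\infty(\R)$ satisfying {\rm({\bf F})} such that $\A$ is not bounded in $H^{1+s}(\Omega)\times H^s(\Omega)$ for any $s>1/2$.
\item[(b)] If $g(y)=O(|y|^{225})$ as $y\to0$, then there is $f\in C_c^2(\R)$ satisfying {\rm({\bf F})} such that $\A$ is not bounded in $\V$.
\end{itemize}
\end{thm}

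We have not tried to optimize the exponent in (b).

\begin{proof}
(i) \emph{The nonlinearity.} For $j\ge1$, let $n_j=j+3$ in case (a) and $n_j=4$ in case (b). Put $\rho_j=c_j^{n_j}$ and $\eta_j=\rho_j^{n_j+3}$, where $c_j\in(0,\frac14]$ are chosen successively so small that
\begin{equation}\label{param}
c_{j+1}\le c_j/4,\qquad\eta_{j+1}\le\eta_j^2,\qquad|g(\pm c_j^{1/n_j})|\le\eta_j^2 .
\end{equation}
This is possible in case (b) because there $\eta_j^2=(c_j^{1/4})^{224}$. Fix $\chi\in C_c^\infty(0,2)$ with $0\le\chi\le1$, nondecreasing on $(0,1]$ and equal to $1$ on $[\frac14,1]$. Define
\[
f_j(y)=\eta_j\,\chi\Big(\frac{|y|-c_j}{\rho_j}\Big)\sgn y,\qquad f=f_0+\sum_{j\ge1}f_j .
\]
Here $f_0$ is smooth, odd and supported in $\{1<|y|<2\}$. We take it so negative on $(1,2)$ that $J$ is negative at some radial function.

The supports of the $f_j$ are disjoint, and $\|f_j\|_{C^\ell}\le C_\ell\rho_j^{n_j+3-\ell}$ for $j\ge1$. Hence $f\in C_c^\infty$ in case (a) and $f\in C_c^2$ in case (b). In both cases ({\bf F}) holds, and $f(y)y\ge0$ for $|y|\le1$.

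(ii) \emph{The trajectory.} By uniqueness, $S(t)$ preserves radial data. The restricted semigroup has a connected global attractor (see \cite[Chapter I]{Te}), which is contained in $\A$. It contains $0$ and $(\bar u,0)$, where $\bar u\ne0$ minimizes $J$ among radial functions. So it contains nonzero points of arbitrarily small norm. Let $u$ be the solution starting from such a point.

Radial functions satisfy $\|u\|_\infty\le C\|\nabla u\|$, and $F\ge0$ on $[-1,1]$. So the energy inequality keeps $\|u(t)\|_\infty<1$ for $t\ge0$. The only equilibrium with values in $[-1,1]$ is $0$. Hence $\|u(t)\|_\infty\to0$ as $t\to\infty$, while $u\not\equiv0$.

Suppose, for contradiction, that $\A$ is bounded in $H^{1+s}\times H^s$, where $\frac12<s\le1$ in case (a) and $s=1$ in case (b). From now on $x\in[1,2]$ is the radial variable. The function $\psi=xu$ vanishes at $x=1,2$ and solves
\[
\psi_{tt}-\psi_{xx}=-x(f(u)+g(u_t)).
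\]
The functions $q_\pm=\psi_x\pm\psi_t$ are bounded in $C^\alpha[1,2]$, $\alpha=s-\frac12$, uniformly in time. They agree at $x=1,2$, and
\begin{equation}\label{char}
(\partial_t\mp\partial_x)q_\pm=\pm(\psi_{tt}-\psi_{xx}).
\end{equation}
The right side is bounded and continuous. Thus $\nabla_{t,x}u$ is bounded and uniformly $\alpha$-H\"older continuous in $(t,x)$.

Let $j$ be large, and write $c,\rho,\eta,n$ for $c_j,\rho_j,\eta_j,n_j$. The constants $C$ below do not depend on $j$. With $\vartheta=\alpha/(1+\alpha)$ we have
\[
n\vartheta\ge\tfrac43,\qquad\rho\le c^4,\qquad\eta\le\rho^7 .
\]
Translate time so that $t=-1$ is the last time at which $\|u(t)\|_\infty=c+\rho$. Then $|u|\le c+\rho$ for $t\ge-1$. Taylor's formula on a forward time segment of length $c^{1/(1+\alpha)}$ gives $|u_t|\le Cc^\vartheta\le c^{1/n}$ there. By \eqref{param},
\begin{equation}\label{wave}
\psi_{tt}-\psi_{xx}=-\Gamma+R,\qquad\Gamma:=xf_j(u),\qquad|R|\le C\eta^2\qquad(t\ge-1).
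\end{equation}
Set $T=1/(c^2\eta\rho^2)$, and note that $\eta^2T\le c^2$.

(iii) \emph{The total force of the barrier is small.} Consider a point with $t\ge0$ and $\Gamma\ne0$. There $|u|>c$, so $|u|$ is within $\rho$ of its upper bound. Since $u$ is Lipschitz, the point is at distance at least $c/C$ from $x=1,2$. Taylor's formula in the disc of radius $\rho^{1/(1+\alpha)}\le c^{8/3}$ about the point gives
\[
|\nabla_{t,x}u|\le C\rho^\vartheta\le Cc^{4/3} .
\]
Thus, wherever the barrier acts, $q_\pm=u+xu_x\pm xu_t$ lies within $Cc^{4/3}$ of $c$ or of $-c$.

Follow a characteristic with reflections at $x=1,2$, and let $q(t)$ be the value of the corresponding $q_\pm$. By \eqref{char} and \eqref{wave}, $|q'|\le C\eta^2$ unless $q$ lies in one of two fixed intervals of length $Cc^{4/3}$. Therefore
\[
|q(t)-q(0)|\le Cc^{4/3}+C\eta^2t\le Cc^{4/3},\qquad0\le t\le T+4 .
\]
Let $\zeta$ be the free Dirichlet wave with the same data as $\psi$ at $t=0$. For $\zeta$, the quantity $q$ is constant along characteristics. Hence $|\psi_x-\zeta_x|\le Cc^{4/3}$, and so $|\psi-\zeta|\le c/2$ for $0\le t\le T+4$. It follows that $\Gamma\zeta\ge\frac c2|\Gamma|$. Integrating
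\[
\frac{\td}{\td t}\int_1^2(\psi_t\zeta-\psi\zeta_t)\,\td x=\int_1^2(R-\Gamma)\zeta\,\td x,
\]
we arrive at
\begin{equation}\label{impulse}
\int_0^{T+4}\int_1^2|\Gamma|\,\td x\td t\le C/c .
\end{equation}

(iv) \emph{The contact with the barrier persists.} Let $F_j(y)=\int_0^yf_j\ge0$, and put
\[
\mathcal P(t)=\int_1^2x^2F_j(u)\,\td x,\qquad\mathcal M(t)=\int_t^{t+2}\int_\tau^{\tau+2}\mathcal P(\sigma)\,\td\sigma\td\tau .
\]
We show that this averaged barrier energy is almost conserved. Let $\mathcal S(t)=\sin(t\sqrt{-\partial_x^2})/\sqrt{-\partial_x^2}$ be the Dirichlet propagator on $(1,2)$. It is self-adjoint on $L^2(1,2)$, odd and $2$-periodic in $t$, and uniformly bounded from $L^2$ to $L^\infty$. Since free waves are $2$-periodic, Duhamel's formula gives
\begin{equation}\label{period}
\delta(\tau):=\psi(\tau+2)-\psi(\tau)=\int_\tau^{\tau+2}\mathcal S(\tau-\sigma)(R-\Gamma)(\sigma)\,\td\sigma,\qquad\tau\ge-1 .
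\end{equation}
Thus $|\delta|\le C\eta$. Since $|f_j'|\le C\eta/\rho$, we get $|\Gamma(\sigma+2)-\Gamma(\sigma)|\le C\eta^2/\rho$. For $\tau\in[t,t+2]$ we may therefore shift the part of the integral \eqref{period} beyond $t+2$ back by one period:
\[
\delta(\tau)=-\int_t^{t+2}\mathcal S(\tau-\sigma)\Gamma(\sigma)\,\td\sigma+O(\eta^2/\rho).
\]
By Taylor's formula, $\mathcal P(\tau+2)-\mathcal P(\tau)=\int_1^2\Gamma(\tau)\delta(\tau)\,\td x+O(\eta^3/\rho)$. Integrating over $\tau\in[t,t+2]$ yields
\[
\mathcal M'(t)=-\int_t^{t+2}\!\!\int_t^{t+2}\big(\Gamma(\tau),\mathcal S(\tau-\sigma)\Gamma(\sigma)\big)_{L^2(1,2)}\td\sigma\td\tau+O(\eta^3/\rho).
\]
The integrand is antisymmetric in $(\tau,\sigma)$, so the integral vanishes. Consequently
\[
|\mathcal M(t)-\mathcal M(0)|\le CT\eta^3/\rho\le Cc^2\eta\rho^3,\qquad0\le t\le T .
\]

By \eqref{period} with $\tau=-1$, we have $\|u(1)\|_\infty\ge c+\rho-C\eta\ge c+\frac34\rho$. As $u$ is Lipschitz, $|u|\ge c+\rho/2$ on a disc of radius $\rho/C$ centered at a point with $t=1$. On that disc $F_j(u)\ge\eta\rho/4$. Hence $\mathcal M(0)\ge\eta\rho^3/C$. For large $j$ we conclude that $\mathcal M\ge\eta\rho^3/C$ on all of $[0,T]$.

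(v) \emph{The contradiction.} The monotonicity of $\chi$ gives $F_j(y)\le\rho|f_j(y)|$ for $|y|\le c+\rho$. Combining part (iv) with \eqref{impulse}, we obtain
\[
\frac\rho{c^2}=T\eta\rho^3\le C\int_0^T\mathcal M\,\td t\le C\int_0^{T+4}\mathcal P\,\td t\le C\rho\int_0^{T+4}\int_1^2|\Gamma|\,\td x\td t\le\frac{C\rho}c .
\]
This is false for large $j$, because $c=c_j\to0$.
\end{proof}

\section{Summary}
For smooth nonlinearities in the full range $p\le\min\{5,3m\}$, $1<m\le5$, the two-sided condition \eqref{G2} on $g'$ can be replaced by the bound $|g(s)|\ge c|s|^r$ near the origin, with any $r<4$. The condition cannot be dropped altogether, since regularity fails for every flat damping with a suitable smooth nonlinearity in a spherical shell. The exact order of degeneracy at which the bound in $\V$ is lost remains open. In particular, we do not know whether it holds for $g(s)=|s|^{m-1}s$ with $4\le m\le5$.

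\end{document}
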